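\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\subsection}[1]{\refstepcounter{subsection}\par\medskip
\noindent{\it\thesubsection\ #1.}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\led}{\vartriangleleft}
\newcommand{\ged}{\vartriangleright}
\newcommand{\ledeq}{\trianglelefteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

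\begin{center}
{\Large A short proof of the bound on extensions\\[3pt]
of almost completely splittable modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Shchigolev's upper bound for
$\Ext^1_{\Sigma_n}(D^\nu,D^\mu)$, where $D^\nu$ is an almost completely
splittable module for the symmetric group $\Sigma_n$. The proof consists in
moving beads on an abacus and gives a shorter list of exceptional partitions
$\mu$. We deduce his rules for induced modules, one of them without the
original restriction on the height.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p>0$ and let $\Sigma_n$ be the symmetric
group on $n$ letters. The simple $K\Sigma_n$-modules $D^\lm$ are labelled by the
$p$-regular partitions of $n$. Neither the extensions between them nor the
composition factors of the induced modules $D^\lm{\uparrow}^{\Sigma_{n+1}}$ are
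known in general. Kleshchev and Sheth~\cite{KS} found the extensions for
partitions with two rows. For completely splittable $D^\lm$,
Shchigolev~\cite{S1} showed that $\Ext^1(D^\lm,D^\mu)\ne0$ for at most one
$\mu$ not strictly dominated by $\lm$. This $\mu$ is denoted by $\tilde\lm$ and
is called \emph{almost completely splittable}. The main theorem of~\cite{S2},
Theorem~8.2, bounds the extensions of $D^{\tilde\lm}$ in turn, and is applied
there to branching rules.

The proof in~\cite{S2}, the only one known to us, removes good nodes from two
partitions until a so-called minimal pair is reached. Most of the work
(\S\S5--7 there) goes into the minimal pairs. It involves a study of normal
nodes under the removal of rim hooks, a multiplicity estimate obtained from
general linear groups, and the calculation and comparison of the Mullineux images
of two families of partitions. We need none of these steps. We prove
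\begin{itemize}
\item the bound of \cite[Theorem~8.2]{S2}, with its three-parameter family of
exceptions cut down to one sequence for each height $H$ and each integer $Q\ge1$
(Theorem~\ref{t:main}). In~\cite{S2} this reduction is obtained only for
$H\ge(p+3)/2$;
\item the rules for induced modules of \cite[Theorems~9.4 and~9.6]{S2}, the
second without the assumption $H\ge(p+3)/2$ (Theorems~\ref{t:indcs}
and~\ref{t:indacs}).
\end{itemize}

Two changes shorten the argument. First, instead of $\dim\Ext^1(D^\nu,D^\mu)$ we
estimate the larger number $\dim\Hom(\rad S^\nu,(S^\mu)^*)$. This number is
unchanged when a lone bead is shifted to a neighbouring empty runner, in either
direction, so we may put the occupied runners wherever we wish. Second, we do
not stop at minimal pairs. We let one runner hold two beads and carry the extra
bead round the abacus.

Apart from the standard branching rules, we use two results of~\cite{KS}, both
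also used in~\cite{S2}: the absence of self-extensions for heights less than
$p$, and the case of two rows. Lemma~\ref{l:dom} follows the inductive argument
of \cite[Theorem~2.9]{KS}, and Lemma~\ref{l:node} is modelled on
\cite[Lemma~3.2]{S2}. Shifting beads to an empty runner is a variant of the
equivalences of Scopes~\cite{Sc}. Carrying a bead from runner to runner was
suggested by the star operations of Kazhdan and Lusztig~\cite{KL}, applied in the
cell whose tilting modules were studied by Rasmussen~\cite{R}. No result of the
last three papers is used.

Notation and quoted results are collected in \S2. In \S3 we prove the
inequalities on which everything rests, and in \S4 we rewrite them as rules for
tables of integers. The bound is proved in \S5 and applied in \S6.

\section{Notation and definitions}

\subsection{Partitions}
We write $h(\lm)$ for the height (number of nonzero parts) of $\lm$ and $\ledeq$
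for the dominance order. Exponents in a sequence denote repetition. The node
$(i,j)$ has residue $\overline{j-i}\in\Z/p\Z$, and a node of residue $\alpha$ is
an \emph{$\alpha$-node}. Removing or adding a node $A$ gives the partition
$\lm_A$ or $\lm^A$. The hook length at $(i,j)$ is $h_{i,j}(\lm)$.

A removable $\alpha$-node is \emph{normal} if, when the addable and removable
$\alpha$-nodes above it are read upwards, the addable ones never outnumber the
removable ones. An addable $\alpha$-node is \emph{conormal} if, when those below
it are read downwards, the removable ones never outnumber the addable ones.

We shall use the following remark several times. If a node is added to a
partition of height less than $p$, the result is either $p$-regular or $(1^p)$.

\subsection{Modules}
Let $S^\lm$ be the Specht module and $S_\lm$ its dual. Every composition factor
$D^\mu$ of $S^\lm$ satisfies $\lm\ledeq\mu$. If $\lm$ is $p$-regular, then
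$S^\lm$ has simple head $D^\lm$, which occurs once and is self-dual and
absolutely simple \cite[\S\S11--12]{J}. Hence, for $p$-regular $\gamma$ and
$\eta$,
\begin{equation}\label{e:hom}
\dim\Hom(S^\gamma,S_\eta)=
\begin{cases}1&\text{if }\gamma=\eta,\\0&\text{otherwise.}\end{cases}
\end{equation}
The block components $\Res_\alpha$ and $\Ind^\alpha$ of restriction and induction
are exact, are adjoint to each other on both sides, and commute with duality.

\begin{proposition}[{\cite[9.3, 17.14]{J}}]\label{p:specht}
The module $\Res_\alpha S^\lm$ has a filtration with factors $S^{\lm_A}$, one for
each removable $\alpha$-node $A$. The module $\Ind^\alpha S^\lm$ has a filtration
with factors $S^{\lm^A}$, one for each addable $\alpha$-node $A$. In both cases
the factor with the most dominant label is the top one.
\end{proposition}

\begin{proposition}[{\cite[Theorems E, E$'$]{BK}}]\label{p:simple}
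Let $\lm$ be $p$-regular.
\begin{enumerate}
\item[\rm(a)] $\Res_\alpha D^\lm=0$ if and only if $\lm$ has no normal
$\alpha$-node. If $B$ is the only normal $\alpha$-node, then
$\Res_\alpha D^\lm\cong D^{\lm_B}$.
\item[\rm(b)] Suppose that $\lm$ has exactly two conormal $\alpha$-nodes, $A$
above $B$, and that $\lm^B$ is $p$-regular. Then $\Ind^\alpha D^\lm$ is self-dual
with head and socle $D^{\lm^A}$. It contains $D^{\lm^A}$ twice and $D^{\lm^B}$
once as composition factors.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorems 2.10, 3.5]{KS} and the corrigendum}]\label{p:KS}
Let $p>2$.
\begin{enumerate}
\item[\rm(a)] If $h(\nu)<p$, then $\Ext^1(D^\nu,D^\nu)=0$.
\item[\rm(b)] Let $\nu\led\mu$ have at most two rows and let $\sum a_ip^i$ be the
$p$-adic expansion of $\nu_1-\nu_2+1$. Then $\dim\Ext^1(D^\nu,D^\mu)\le1$, and
this space is zero unless $\mu_1-\nu_1=(p-a_i)p^i$ for some $i$ with $a_i>0$.
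\end{enumerate}
\end{proposition}

\subsection{Abaci}\label{s:abaci}
Fix $H<p$. A partition $\lm$ of height at most $H$ is determined by its
\emph{beads} $\lm_i+H-i$, $1\le i\le H$, which are distinct nonnegative integers.
The \emph{runners} are the residue classes modulo $p$. Removing an $\alpha$-node
means moving a bead from $b$ to a vacant position $b-1\ge0$, where
$\overline{b-H}=\alpha$. Adding an $\alpha$-node in the first $H$ rows is the
reverse move. Greater beads correspond to higher nodes. The only other addable
node is $(H+1,1)$, and it is present exactly when $0$ is not a bead. Two
partitions of $n$ lie in the same block if and only if they have equally many
beads on each runner \cite[\S\S2.7, 6.1]{JK}.

\subsection{Operation $\cH_\ep$}
Let $\lm$ be a $p$-regular partition of height $H\ge1$ with beads
$t_1>\dots>t_H$. By~\cite{K}, $D^\lm$ is \emph{completely splittable} (semisimple
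on every Young subgroup) if and only if $t_H>t_1-p$. We then call $\lm$
completely splittable too. In this case $H<p$ and the beads lie on distinct
runners.

For $\ep\in\Z^H$, let $\cH_\ep(\lm)$ be the partition with beads $t_i+p\ep_i$,
provided these are nonnegative. Every partition of height at most $H$ in the
block of $\lm$ equals $\cH_\ep(\lm)$ for a unique $\ep$, and $\sum\ep_i=0$. We
call $\lm$ \emph{big} if $H\ge2$ and $t_1\ge p$, and then put
$$
\tilde\lm=\cH_\xi(\lm),\qquad\text{where }\xi=(-1,0^{H-2},1).
$$
These definitions agree with those of~\cite{S2}.

\section{Inequalities}

\subsection{Dominance}
For $p$-regular partitions $\nu,\mu$ of $n$, we put
$$
d(\nu,\mu)=\dim\Hom(\rad S^\nu,S_\mu).
$$
The socle of $S_\mu$ is $D^\mu$. Therefore
\begin{equation}\label{e:dom}
d(\nu,\mu)\ne0\quad\Longrightarrow\quad
\nu\led\mu,\text{ and $\nu,\mu$ lie in the same block.}
\end{equation}

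\begin{lemma}\label{l:dom}
If $h(\nu)<p$ and $\Ext^1(S^\nu,D^\mu)\ne0$, then $\mu\ledeq\nu$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being vacuous. Let $A=(r,\nu_1)$ be the
highest removable node of $\nu$ and let $\alpha$ be its residue. As $0<r<p$, the
node $(1,\nu_1+1)$ is not an $\alpha$-node. Thus $A$ is the highest addable
$\alpha$-node of $\nu_A$, and $\Ind^\alpha S^{\nu_A}$ maps onto $S^\nu$. The
kernel $N$ is filtered by modules $S^\gamma$, where $\gamma\led\nu$ is obtained
from $\nu_A$ by adding a node. One of the outer terms of the exact sequence
$$
\Hom(N,D^\mu)\to\Ext^1(S^\nu,D^\mu)\to\Ext^1(S^{\nu_A},\Res_\alpha D^\mu)
$$
is nonzero.

If it is the first, then $D^\mu$ is a quotient of one of these $S^\gamma$. For
$p$-regular $\gamma$ this gives $\mu=\gamma\led\nu$. Otherwise $\gamma=(1^p)$ and
$\nu=(2,1^{p-2})$. Then $S^\gamma$ is the sign module, which is $D^\nu$, and
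$\mu=\nu$.

If it is the last, then by induction $\Res_\alpha D^\mu$ has a composition factor
$D^\eta$ with $\eta\ledeq\nu_A$. This factor occurs in $S^{\mu_C}$ for some
$\alpha$-node $C$, so $\mu_C\ledeq\nu_A$. Since $C\ne(1,\nu_1+1)$, we get
$\mu_1\le\nu_1$. The inequality $\mu_1+\dots+\mu_i\le\nu_1+\dots+\nu_i$ now
follows from $\mu_1\le\nu_1$ for $i<r$, and from $\mu_C\ledeq\nu_A$ for $i\ge r$.
\end{proof}

\begin{corollary}\label{c:ext}
If $h(\nu)<p$ and $\mu\ntrianglelefteq\nu$, then
$\dim\Ext^1(D^\nu,D^\mu)\le d(\nu,\mu)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:dom}, the space $\Ext^1(D^\nu,D^\mu)$ is a quotient of
$\Hom(\rad S^\nu,D^\mu)$, and $D^\mu\subset S_\mu$.
\end{proof}

\subsection{Removal of a node}

\begin{lemma}\label{l:node}
Let $\nu,\mu$ be partitions of $n$ of height at most $H<p$. Let $A$ be a
removable $\alpha$-node of $\mu$ with no addable $\alpha$-node above it. Put
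$\delta=1$ if $\mu_A=\nu_C$ for some removable $\alpha$-node $C$ of $\nu$ that is
not normal, and $\delta=0$ otherwise.
\begin{enumerate}
\item[\rm(a)] If $\nu$ has no normal $\alpha$-node, then $d(\nu,\mu)\le\delta$.
\item[\rm(b)] If the lowest removable $\alpha$-node $B$ of $\nu$ is its only
normal $\alpha$-node, then $d(\nu,\mu)\le d(\nu_B,\mu_A)+\delta$.
\item[\rm(c)] If $B$ is the only removable $\alpha$-node of $\nu$, and neither
$\nu$ nor $\mu$ has an addable $\alpha$-node in the first $H$ rows, then
$d(\nu,\mu)=d(\nu_B,\mu_A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The node $A$ is the highest addable $\alpha$-node of $\mu_A$. By the dual of
Proposition~\ref{p:specht}, $S_\mu$ embeds in $\Ind^\alpha S_{\mu_A}$. Let $N$ be
the quotient, and put $Z=\Res_\alpha\rad S^\nu$. Adjointness gives an exact
sequence
\begin{equation}\label{e:seq}
0\to\Hom(\rad S^\nu,S_\mu)\to\Hom(Z,S_{\mu_A})\to\Hom(\rad S^\nu,N).
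\end{equation}
Note that $Z$ is the kernel of $\Res_\alpha S^\nu\to\Res_\alpha D^\nu$.

(a) Here $\Res_\alpha D^\nu=0$, so $Z$ is filtered by the modules $S^{\nu_C}$.
Apply~\eqref{e:hom}.

(b) The module $\Res_\alpha S^\nu$ has a submodule $Z'$, filtered by the
$S^{\nu_C}$ with $C\ne B$, with quotient $S^{\nu_B}$. None of these $S^{\nu_C}$
maps onto $\Res_\alpha D^\nu\cong D^{\nu_B}$. Hence $Z'\subset Z$ and
$Z/Z'\cong\rad S^{\nu_B}$. Apply~\eqref{e:hom} again.

(c) Now $Z'=0$, so the middle term of~\eqref{e:seq} has dimension
$d(\nu_B,\mu_A)$. Either $N=0$ or $N=S_\gamma$, where $\gamma$ is $\mu_A$ with
the node $(H+1,1)$ added. Such a $\gamma$ does not dominate $\nu$. If it is
$p$-regular, the last term of~\eqref{e:seq} vanishes by~\eqref{e:dom}. Otherwise
$\mu_A=(1^{p-1})$, and the middle term vanishes by~\eqref{e:dom}.
\end{proof}

\section{Tables}

\subsection{Placements}
Fix $H<p$. A \emph{table} is an array
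$$
T=\begin{pmatrix}X_1&\cdots&X_k\\Y_1&\cdots&Y_k\end{pmatrix}
$$
of nonempty finite sets of integers such that $|X_i|=|Y_i|$, $\sum|X_i|=H$, and
the integers in the two rows have the same sum. We write $x$ for $\{x\}$. A
column is \emph{single} if $|X_i|=1$. A table is \emph{trivial} if its rows
coincide.

A \emph{placement} of $T$ is a sequence $t$ of integers $t_1>\dots>t_k>t_1-p$
such that all the numbers $t_i+px$, $x\in X_i\cup Y_i$, are nonnegative. Let
$\nu$ have the beads $t_i+px$, $x\in X_i$, and let $\mu$ have the beads $t_i+py$,
$y\in Y_i$. These are partitions of the same integer. We put
$$
d(T,t)=d(\nu,\mu),\qquad d(T)=\limsup_{t_1\to\infty}d(T,t),
$$
where $t$ runs over all placements. By~\eqref{e:dom}, $d(T)=0$ if $T$ is trivial.

To \emph{rotate} $T$ is to move its first column to the end and add $1$ to every
integer in that column. The placement $(t_2,\dots,t_k,t_1-p)$ of the new table
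gives the same $\nu$ and $\mu$. So rotation does not change $d(T)$.

\begin{lemma}\label{l:slide}
If two placements differ by $1$ in the coordinate of a single column and agree
elsewhere, then they give the same value of $d(T,t)$. If all the columns are
single, then $d(T,t)\le d(T)$ for every placement $t$.
\end{lemma}

\begin{proof}
Decreasing that coordinate moves one bead of $\nu$ and one bead of $\mu$, each
alone on its runner, to an empty runner. So the first assertion is
Lemma~\ref{l:node}(c). Since $k<p$, in any placement some coordinate can be
increased by $1$. Repeating this makes $t_1$ arbitrarily large, which proves the
second assertion.
\end{proof}

\subsection{Transfer of a bead}
Let $\binom XY$ be a column of $T$ and let $\binom{X'}{Y'}$ be the next column.
Suppose that one of them is single, and fix $z\in Y$ with $z>\max Y'$. For
$x\in X\setminus X'$, form the table $T_x$ by transferring $x$ from $X$ to $X'$
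and $z$ from $Y$ to $Y'$, and deleting the first of the two columns if it has
become empty. Call $x$ \emph{normal} if $|X\cap(x,u]|\ge|X'\cap(x,u]|$ for all
$u>x$.

\begin{lemma}\label{l:transfer}
Put $\delta=1$ if $T_x$ is trivial for some $x\in X\setminus X'$ that is not
normal, and $\delta=0$ otherwise.
\begin{enumerate}
\item[\rm(a)] If no element of $X\setminus X'$ is normal, then $d(T)\le\delta$.
\item[\rm(b)] If $x=\min(X\setminus X')$ is the only normal element, then
$d(T)\le d(T_x)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the columns have numbers $i$ and $i+1$, and take a placement with $t_1$
large. By Lemma~\ref{l:slide} we may shift a single one of the two columns until
$t_{i+1}=t_i-1$. Put $\alpha=\overline{t_i-H}$. The removable and the addable
$\alpha$-nodes of $\nu$ correspond to $X\setminus X'$ and $X'\setminus X$, with
greater integers giving higher nodes. So the two notions of normality agree.
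Likewise $z$ gives a removable $\alpha$-node $A$ of $\mu$ with no addable
$\alpha$-node above it. If $x$ corresponds to the node $C$, then the resulting
placement of $T_x$ gives the pair $(\nu_C,\mu_A)$. Now apply
Lemma~\ref{l:node}(a),(b).
\end{proof}

We refer to an application of this lemma as \emph{transferring $z$}. For two
single columns, part~(a) has the following form.

\begin{corollary}\label{c:swap}
Suppose that $T$ has consecutive single columns $\binom xy$, $\binom{x'}{y'}$
with $x\le x'$ and $y>y'$. Then $d(T)\le1$, and $d(T)=0$ unless interchanging $x$
and $x'$ makes $T$ trivial.
\end{corollary}

\section{Upper bound}

\subsection{Case of completely splittable partitions}
As a first illustration, we recover the part of \cite[Theorem~6]{S1} that is
needed in \S6.

\begin{proposition}\label{p:cs}
If $\lm$ is completely splittable, $\lm\led\mu$ and $\Ext^1(D^\lm,D^\mu)\ne0$,
then $\lm$ is big and $\mu=\tilde\lm$.
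\end{proposition}

\begin{proof}
By Corollary~\ref{c:ext}, \eqref{e:dom} and Lemma~\ref{l:slide}, we have
$\mu=\cH_\ep(\lm)$, where $\ep\ne0$ and the table with rows $(0^H)$ and $\ep$ has
$d\ne0$. By Corollary~\ref{c:swap}, $\ep$ is nondecreasing, so
$\ep_H\ge1>\ep_1+1$. After a rotation the last two columns are
$\binom0{\ep_H}$ and $\binom1{\ep_1+1}$, and the same corollary gives $\ep=\xi$.
\end{proof}

\subsection{Case of almost completely splittable partitions}

\begin{theorem}\label{t:main}
Let $\lm$ be a big partition of $n$ of height $H$, let $\nu=\tilde\lm$, and let
$\mu$ be a $p$-regular partition of $n$ not strictly dominated by $\nu$. If
$\Ext^1_{\Sigma_n}(D^\nu,D^\mu)\ne0$, then $\mu=\cH_\ep(\lm)$, where one of the
following holds:
\begin{enumerate}
\item[\rm(1)] $H=2$ and $\ep$ is $(1,-1)$ or $(-p,p)$;
\item[\rm(2)] $H=3$ and $\ep$ is $(0,-1,1)$, $(-1,1,0)$ or $(-1,-1,2)$;
\item[\rm(3)] $H>3$ and $\ep$ is $(0,-1,0^{H-3},1)$, $(-1,0^{H-3},1,0)$ or
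$(-1,-1,0^{H-4},1,1)$;
\item[\rm(4)] $H\ge3$, $\ep_1\le-2$, $\ep_2\le\dots\le\ep_H\le\ep_2+1$ and
$\sum\ep_i=0$.
\end{enumerate}
In cases {\rm(1)--(3)}, $\dim\Ext^1_{\Sigma_n}(D^\nu,D^\mu)\le1$.
\end{theorem}

\begin{proof}
We have $2\le H<p$, and $\mu\ne\nu$ by Proposition~\ref{p:KS}(a). Hence
Corollary~\ref{c:ext} applies, and $\nu\led\mu$ by~\eqref{e:dom}. Thus
$\mu=\cH_\ep(\lm)$ with $\sum\ep_i=0$ and $\ep\ne\xi$. Also $\ep\ne0$, because
$\lm_1<\nu_1$.

If $H=2$, then $\nu_1-\nu_2+1=p+a_0$ with $a_0=p-(t_1-t_2)$. By
Proposition~\ref{p:KS}(b), $\mu_1-\nu_1$ is $t_1-t_2$ or $(p-1)p$. The greatest
bead of $\mu$ is then $t_1+p$ or $t_2+p^2$, which is case~(1). The same
proposition bounds the dimension.

Let $H\ge3$. By Corollary~\ref{c:ext} and Lemma~\ref{l:slide},
$\dim\Ext^1(D^\nu,D^\mu)\le d(T)$, where
$$
T=\begin{pmatrix}-1&0&\cdots&0&1\\
\ep_1&\ep_2&\cdots&\ep_{H-1}&\ep_H\end{pmatrix}.
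$$

\emph{Case 1: $\ep_i>\ep_{i+1}$ for some $i$.} By Corollary~\ref{c:swap},
$d(T)\le1$, and $d(T)=0$ unless $\ep$ is $(0,-1,0^{H-3},1)$ or
$(-1,0^{H-3},1,0)$.

From now on $\ep$ is nondecreasing. In particular, $\ep_1\le-1$ and
$a:=\ep_H-1\ge0$.

\emph{Case 2: $a\le\ep_2$.} Then $\ep_1=-1$ would force $\ep=\xi$, so (4) holds.

For the remaining cases we introduce a travelling bead. Start from the array with
rows $(0^{H-1})$ and $(\ep_1,\dots,\ep_{H-1})$. For $1\le j\le H-1$ and
$\ep_j<z\le a$, let $T(j,z)$ be the table obtained by adjoining to column $j$ the
integer $y=z-\ep_H<0$ above and the integer $z$ below. We claim that
\begin{align}
d(T)&\le d(T(1,a)),\label{e:start}\\
d(T(j,z))&\le d(T(j+1,z))&&\text{if $j<H-1$ and $z>\ep_{j+1}$,}\label{e:step}\\
d(T(H-1,z))&\le d(T(1,z-1))+\delta&&\text{if $z>\ep_1+1$,}\label{e:turn}
\end{align}
where $\delta=0$ unless $\ep=(-1,-1,2)$ and $z=1$, in which case $\delta=1$.

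All three are instances of Lemma~\ref{l:transfer}(b). For~\eqref{e:start}, rotate
$T$ backwards, so that it begins with $\binom0a$, $\binom{-1}{\ep_1}$, and
transfer $a$. For~\eqref{e:step}, transfer $z$; here $X=\{y,0\}$ and $X'=\{0\}$.
For~\eqref{e:turn}, rotate $T(H-1,z)$, so that it ends with
\begin{equation}\label{e:end}
\begin{pmatrix}\{y,0\}&1\\\{\ep_{H-1},z\}&\ep_1+1\end{pmatrix},
\end{equation}
and transfer $z$. The element $y$ is normal and $0$ is not. The table $T_y$ is
$T(1,z-1)$ rotated. The table $T_0$ is trivial exactly when $z=1$, $\ep_1=-1$,
$\ep_{H-1}=y$ and $\ep_i=0$ for $1<i<H-1$. As $y<0$ and $\ep$ is nondecreasing,
this means that $z=1$ and $\ep=(-1,-1,2)$. The claim is proved.

\emph{Case 3: $a>\ep_2$ and $\ep_{H-1}\le\ep_1+1$.} Then $\ep_i\le0$ for all
$i<H$, and $\ep_2<0$ because $\ep\ne\xi$. So \eqref{e:start}--\eqref{e:turn}
apply at every step of the path
$$
T,\ \ T(1,a),\dots,T(H-1,a),\ \ T(1,a-1),\dots,\ \ T(1,0),\ \ T(2,0).
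$$
For any placement $t$ of $T(2,0)$, the upper row gives a bead at $t_1$, while all
the beads given by the lower row are less than $t_1$. Hence $d(T(2,0))=0$
by~\eqref{e:dom}. Therefore $d(T)\le1$, and $d(T)=0$ unless $\ep=(-1,-1,2)$.

\emph{Case 4: $a>\ep_2$ and $\ep_{H-1}>\ep_1+1$.} By~\eqref{e:start}
and~\eqref{e:step}, $d(T)\le d(T(2,a))$. Rotate $T(2,a)$.

If $H>3$, the table now ends with the single columns $\binom0{\ep_{H-1}}$ and
$\binom1{\ep_1+1}$. By Corollary~\ref{c:swap}, $d(T)\le1$, and $d(T)=0$ unless
$$
\ep_{H-1}=1,\quad\ep_1=-1,\quad\{\ep_2,a\}=\{-1,0\},\quad
\ep_i=0\ \text{ for }2<i<H-1.
$$
These conditions say that $\ep=(-1,-1,0^{H-4},1,1)$.

If $H=3$, the whole table is~\eqref{e:end} with $y=-1$ and $z=a$, and
$\ep_1+1<\ep_2<a$. We show that $d(T)=0$. If these three integers are $-1,0,1$,
transfer $a$. Then $T_{-1}$ is trivial and $T_0$ is not, so
Lemma~\ref{l:transfer}(b) gives $0$. Otherwise the two rows contain different
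sets of integers, and no transfer can produce a trivial table. Transferring
$\ep_2$ by Lemma~\ref{l:transfer}(b) leads to
$$
\begin{pmatrix}0&\{-1,1\}\\a&\{\ep_1+1,\ep_2\}\end{pmatrix}.
$$
Here $0$ is not normal, so transferring $a$ by Lemma~\ref{l:transfer}(a)
gives~$0$.
\end{proof}

\noindent{\bf Remark.}
Theorem~8.2 of~\cite{S2} has the same cases (1)--(3) and the same bound on the
dimension. Let us check that its fourth case contains ours. For positive integers
$x$ and $i$, divide with remainder, $x=QH+R=qi+s$, and put $h=H-R$ and
$m=\max\{i,i+h-x\}$. That case allows the sequences
$$
\ep(H,x,i)=\bigl((-Q-1)^R,(-Q)^{h-i},(q-Q)^{i-s},(q+1-Q)^s\bigr)
$$
for which $2<H<p$, $R>0$, $x>2$, $i\le\min\{x,h\}$ and
$$
m\left\lfloor\frac{p-h+x-1}{p-m}\right\rfloor\ge
H-Q-1+h\left\lfloor\frac{x-Q-1}{p-H+1}\right\rfloor
+(R-1)\left\lfloor\frac{x-Q-2}{p-H+1}\right\rfloor.
$$
A sequence $\ep$ as in~(4) is determined by $Q=-\ep_1-1\ge1$, and it equals
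$\ep(H,QH+1,H-1)$. For these parameters $R=1$ and $m=h=H-1$. The last condition
becomes
$$
h+h\left\lfloor\frac{x-1}{p-h}\right\rfloor\ge
h-Q+h\left\lfloor\frac{x-Q-1}{p-h}\right\rfloor,
$$
which is clear. Thus Theorem~\ref{t:main} implies \cite[Theorem~8.2]{S2} in full.
Like that theorem, it does not assert that every listed extension exists.

\section{Applications to branching rules}

\subsection{Preliminary facts}\label{s:prelim}
We write $[M]$ for the class of $M$ in the Grothendieck group. Let $\kappa$ be a
partition whose $H<p$ beads lie on distinct runners, and suppose that it has more
than one conormal $\alpha$-node. The addable nodes in the first $H$ rows have
distinct residues. So there are exactly two conormal $\alpha$-nodes: the node
$B=(H+1,1)$, and a node $A$ given by a bead $b\equiv-1\pmod p$. In particular,
$h(\kappa)=H$ and $\alpha=\overline{-H}$. Since $A$ and $B$ are addable and $A$
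is conormal,
\begin{equation}\label{e:runner}
\text{$\kappa$ has no bead $c\equiv0\pmod p$ with $c\le b+1$.}
\end{equation}

\begin{lemma}\label{l:ind}
Suppose in addition that $\kappa\ne(1^{p-1})$ and that no bead of $\kappa$ is
divisible by~$p$. Then either
$[\Ind^\alpha D^\kappa]=2[D^{\kappa^A}]+[D^{\kappa^B}]$, or there is a partition
$\gamma\ged\kappa^A$ which has a bead at $0$ and satisfies
$\Ext^1(D^{\kappa^A},D^\gamma)\ne0$.
\end{lemma}

\begin{proof}
Put $\nu=\kappa^A$ and $M=\Ind^\alpha D^\kappa$. By
Proposition~\ref{p:simple}(b), the module $U=\rad M/\soc M$ is self-dual,
contains $D^{\kappa^B}$ once, and does not contain $D^\nu$. If its head is
$D^{\kappa^B}$, then so is its socle. In that case $U$ is simple and the formula
holds.

Otherwise $M$ has a nonsplit quotient $E$ of length two, with head $D^\nu$ and
socle $D^\gamma$, where $\gamma\ne\nu,\kappa^B$. The surjection
$\Ind^\alpha S^\kappa\to E$ kills the submodule $S^{\kappa^B}$, whose head does
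not occur in $E$. So $E$ is a quotient of $S^\nu$, and $\nu\led\gamma$.

Now $\Res_\alpha E$ is a quotient of $\Res_\alpha S^\nu=S^\kappa$, and by
adjointness it has a submodule $D^\kappa$. Hence $\Res_\alpha E=D^\kappa$. As
$\Res_\alpha D^\nu\ne0$, we get $\Res_\alpha D^\gamma=0$. Like $\nu$, the
partition $\gamma$ has one bead congruent to $0$ and none congruent to $-1$. If
this bead were positive, it would give a normal $\alpha$-node. So it is~$0$.
\end{proof}

\subsection{Inducing completely splittable modules}

\begin{theorem}\label{t:indcs}
Let $\lm$ be completely splittable with more than one conormal $\alpha$-node.
Then it has exactly two, say $A$ above $B$, and
$$
[\Ind^\alpha D^\lm]=2[D^{\lm^A}]+[D^{\lm^B}]+[D^{\widetilde{\lm^A}}].
$$
Here the second term is omitted if $\lm=(1^{p-1})$, and the third is omitted
unless $h_{1,1}(\lm)=p-1$ and $h(\lm)>1$.
\end{theorem}

\begin{proof}
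Apply \S\ref{s:prelim} to $\kappa=\lm$. As $t_H>t_1-p$, it follows
from~\eqref{e:runner} that no bead is divisible by $p$. Hence $\lm^A$ is
completely splittable. Note that $h_{1,1}(\lm)=t_1$.

Let $t_1\ne p-1$, so that $\lm\ne(1^{p-1})$. If the formula fails, then
$\widetilde{\lm^A}$ has a bead at $0$, by Lemma~\ref{l:ind} and
Proposition~\ref{p:cs}. The greatest bead of $\lm^A$ is then $p$, which forces
$t_1=p-1$. This is a contradiction.

Let $t_1=p-1$. Then $\lm$ is a $p$-core, so $D^\lm=S^\lm$ and
$[\Ind^\alpha D^\lm]=[S^{\lm^A}]+[S^{\lm^B}]$. The block of $\lm^A$ has weight
one. Its partitions form a chain $\gamma^1\led\dots\led\gamma^p$, of which only
$\gamma^1$ is $p$-singular, and
$[S^{\gamma^i}]=[D^{\gamma^i}]+[D^{\gamma^{i+1}}]$ with undefined terms omitted
\cite[\S6.3]{JK}. Fill all negative positions with beads. The core of the block
has nonnegative beads $t_2,\dots,t_H,0$. The $\gamma^i$ are obtained from it by
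adding $p$ to the greatest bead $c$ of a runner, in increasing order of $c$. The
consecutive values $c=-1$, $c=0$ and (if $H>1$) $c=t_H$ give $\lm^B$, $\lm^A$ and
$\widetilde{\lm^A}$. The formula follows.
\end{proof}

\subsection{Inducing almost completely splittable modules}

\begin{theorem}\label{t:indacs}
Let $\lm$ be big of height $H$, with $h_{2,1}(\lm)\ne p-1$. Let $\alpha$ be a
residue for which the equalities $\overline{\lm_1}=\overline{-H}=\alpha$ do not
both hold. If $\tilde\lm$ has more than one conormal $\alpha$-node, then it has
exactly two, say $A$ above $B$, and
$$
[\Ind^\alpha D^{\tilde\lm}]=2[D^{\tilde\lm^A}]+[D^{\tilde\lm^B}].
$$
\end{theorem}

\begin{proof}
Apply \S\ref{s:prelim} to $\kappa=\tilde\lm$, and write $b=t_j+p\xi_j$. Since
$\alpha=\overline{-H}$, the hypothesis gives $t_1=\lm_1+H-1\not\equiv-1\pmod p$.
So $j\ge2$. A bead of $\tilde\lm$ divisible by $p$ could only be
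$t_{j-1}+p\xi_{j-1}$ with $t_{j-1}=t_j+1$. This is excluded by~\eqref{e:runner},
because $\xi_{j-1}\le\xi_j$. Hence replacing $t_j$ by $t_j+1$ turns $\lm$ into a
big partition $\eta$, and $\tilde\eta=\tilde\lm^A$. Also
$\tilde\lm\ne(1^{p-1})$, since $\tilde\lm_1>\lm_1$.

Suppose that the formula fails. By Lemma~\ref{l:ind}, $\cH_\ep(\eta)$ has a bead
at $0$ for some $\ep$ listed in Theorem~\ref{t:main}. Thus $t_j+1+p\ep_j=0$. In
that list, a negative entry $\ep_j$ with $j\ge2$ occurs only as $\ep_2=-1$.
Therefore $h_{2,1}(\lm)=t_2=p-1$, contrary to the hypothesis.
\end{proof}

\noindent{\bf Remark.}
For $H\ge(p+3)/2$ this is \cite[Theorem~9.6]{S2}. In general it is the first of
the four formulas of \cite[Conjecture~9.7]{S2}. The restriction rule
\cite[Theorem~9.5]{S2} is a direct consequence of Mackey's theorem that does not
depend on the bound, so we do not repeat it.

\begin{thebibliography}{99}

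\bibitem{BK} J.~Brundan and A.~Kleshchev, On translation functors for general
linear and symmetric groups, \emph{Proc. London Math. Soc.} (3) \textbf{80}
(2000), 75--106.

\bibitem{J} G.~D.~James, \emph{The representation theory of the symmetric
groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JK} G.~James and A.~Kerber, \emph{The representation theory of the
symmetric group}, Addison-Wesley, 1981.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups and
Hecke algebras, \emph{Invent. Math.} \textbf{53} (1979), 165--184.

\bibitem{K} A.~S.~Kleshchev, Completely splittable representations of symmetric
groups, \emph{J. Algebra} \textbf{181} (1996), 584--592.

\bibitem{KS} A.~S.~Kleshchev and J.~Sheth, On extensions of simple modules over
symmetric and algebraic groups, \emph{J. Algebra} \textbf{221} (1999), 705--722;
Corrigendum, \emph{J. Algebra} \textbf{238} (2001), 843--844.

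\bibitem{R} T.~E.~Rasmussen, Multiplicities of second cell tilting modules,
\emph{J. Algebra} \textbf{288} (2005), 1--19.

\bibitem{Sc} J.~Scopes, Cartan matrices and Morita equivalence for blocks of the
symmetric groups, \emph{J. Algebra} \textbf{142} (1991), 441--455.

\bibitem{S1} V.~V.~Shchigolev, Certain extensions of completely splittable
modules, \emph{Izv. Math.} \textbf{68} (2004), 833--850.

\bibitem{S2} V.~Shchigolev, On extensions and branching rules for modules close
to completely splittable, arXiv:math/0408164.

\end{thebibliography}

\end{document}
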